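\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\capa}{\operatorname{cap}}

\title{New upper and lower bounds on the threshold bias\\ of the Oriented-cycle game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Oriented-cycle game on $K_n$, OMaker directs one edge per round, OBreaker directs up to $b$ edges, and OMaker wins if a directed cycle appears. We prove that, for large $n$, OBreaker wins when $b\ge 13n/18$, and that he wins when $b\ge 11n/15$ even if he must direct exactly $b$ edges per round. The previous bounds were $0.7841n+O(1)$ and $19n/20$. Each of our two bounds disproves the conjecture of Liebenau, Saffidine and Yang that the threshold bias is at least $3n/4-O(1)$. We also raise the lower bound on the threshold bias from $n/2-2$ to $(2-\sqrt2-o(1))n$.
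\end{abstract}

\section{Introduction}

We study a game in which two players, OMaker and OBreaker, take turns directing the edges of $K_n$. OMaker moves first and directs one edge per round. She wins if the resulting tournament has a directed cycle, and otherwise OBreaker wins. This is the \emph{Oriented-cycle game}. With \emph{bias} $b$, OBreaker directs between one and $b$ edges per round under the \emph{monotone rules}. Under the \emph{strict rules} he directs exactly $b$ edges, or all remaining edges if fewer are left.

Let $t(n,\cC)$ and $t^+(n,\cC)$ be the largest bias for which OMaker wins under the monotone and the strict rules, respectively. Clearly $t(n,\cC)\le t^+(n,\cC)$. Additional edges may hurt OBreaker in the strict game, so an upper bound on $t^+(n,\cC)$ requires a strategy for every larger bias.

Following unpublished work of Alon, Bollob\'as and Szab\'o \cite{BS} proved $t^+(n,\cC)\ge\lfloor(2-\sqrt3)n\rfloor$ and conjectured that the easy upper bound $n-3$ is sharp. Ben-Eliezer, Krivelevich and Sudakov \cite{BKS} proved $t(n,\cC)\ge n/2-2$. Clemens and Liebenau \cite{CL} refuted the conjecture by showing that $t^+(n,\cC)\le 19n/20-1$ for large $n$. They also proved $t(n,\cC)\le 5n/6+1$ and conjectured that $t(n,\cC)\ge n/\sqrt2-o(n)$. More recently, Liebenau, Saffidine and Yang \cite{LSY} obtained $t(n,\cC)\le 0.7841n+O(1)$ and made the stronger conjecture $t(n,\cC)\ge 3n/4-O(1)$.

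To our knowledge, $19n/20-1$, $0.7841n+O(1)$ and $n/2-2$ are the best bounds to date. We improve all three.

\begin{theorem}\label{thm:strict}
For large $n$, OBreaker wins the strict game for every $b\ge 11n/15$. That is, $t^+(n,\cC)<11n/15$.
\end{theorem}

Since $11/15<3/4$, this disproves the conjecture of \cite{LSY}. The monotone rules allow a smaller constant.

\begin{theorem}\label{thm:mon}
For large $n$, $t(n,\cC)<13n/18$.
\end{theorem}

The third result shows that the threshold is not asymptotic to $n/2$ under either set of rules.

\begin{theorem}\label{thm:lower}
$t(n,\cC)\ge(2-\sqrt2)n-O(n^{2/3})$.
\end{theorem}

These bounds do not determine the threshold, and the conjecture of Clemens and Liebenau remains open.

As in \cite{CL,LSY}, OBreaker begins by building a complete bipartite digraph directed from one side to the other. As in \cite{LSY}, the number of vertices he adds to it varies from round to round. From \cite{CL} we also take the idea of buffer sets, the notion of dead vertices, and the division of a move into a forced reply and spare edges. In the earlier monotone strategies, both sides of the bipartite digraph need a buffer of $n-b$ vertices. Here one side starts with less than half of that. OBreaker makes up the shortfall later, in a way that lets him use every edge of every move. The proof of Theorem~\ref{thm:lower} refines the strategy of \cite{BKS}, in which OMaker extends a long path.

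OBreaker's strategy has three stages, of which only the first depends on the rules. Sections~\ref{sec:mon} and~\ref{sec:strict} describe Stage~I and derive Theorems~\ref{thm:mon} and~\ref{thm:strict} from Proposition~\ref{prop:main}. That proposition is proved in Sections~\ref{sec:II} and~\ref{sec:III}. Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}, and Section~\ref{sec:end} discusses what is left open.

\subsection{General notation and terminology}

The vertex set is $V$, the set of arcs directed so far is $D$, and $D(S)$ is the set of arcs inside $S$. If $(u,v)\in D$, we write $u<v$ and say that $u$ is \emph{below} $v$. For sets, $S<T$ means $S\times T\subseteq D$. An arc is \emph{available} if its edge is undirected. We write $N^\pm(v)$ for the out- and in-neighbourhood of $v$, $d^\pm(v)$ for their sizes, and $N^\pm[v]=N^\pm(v)\cup\{v\}$. A vertex is \emph{maximal} if it has no out-neighbour. A \emph{chain} is a set inducing a transitive tournament.

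If $D$ is transitive, no available arc closes a cycle. Hence OBreaker wins if $D$ is transitive after each of his moves. The \emph{cost} of an operation is the number of edges he directs for it, and his \emph{budget} is the number he may still direct in the current move. Throughout, $n$ is large and implied constants are absolute.

\section{The Oriented-cycle game -- monotone rules}\label{sec:mon}

\subsection{Interval orders}

A digraph is an \emph{interval order} if its vertices can be assigned nonempty intervals $I_v=[l_v,r_v)$ such that $u<v$ if and only if $r_u\le l_v$. Interval orders are transitive. By a standard form of Fishburn's theorem \cite{F}, a finite loopless digraph is an interval order if and only if its out-neighbourhoods are totally ordered by inclusion. The same holds for in-neighbourhoods. The $\alpha$-structures of \cite{CL} are interval orders, and the next operation is the interval version of \cite[Lemma~2.7]{CL}.

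Let $(u,v)$ be available in an interval order, and let $p\in I_u\cap I_v$ be distinct from all endpoints. To \emph{cut $(u,v)$ at $p$} is to replace $I_u$ by $[l_u,p)$ and $I_v$ by $[p,r_v)$. This keeps all old arcs, adds $(u,v)$, and has the following properties.
\begin{itemize}
\item[(C1)] Every other new arc joins $u$ or $v$ to a vertex $x$ with $p\notin I_x$, and each such $x$ lies on at most one new arc.
\item[(C2)] The number of intervals containing any given point drops by at most one.
\item[(C3)] Every maximal vertex other than $u$ stays maximal, provided that the intervals of the maximal vertices extend to the largest right endpoint. This can always be arranged.
\end{itemize}

OBreaker also needs a harmless way to spend single edges.

\begin{lemma}\label{lem:fill}
Let $D$ be an interval order and let $Y$ be a set of maximal vertices. If some undirected edge is not contained in $Y$, then there is an available arc $(u,v)$ with $u\notin Y$ whose addition leaves an interval order.
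\end{lemma}

\begin{proof}
Among the vertices outside $Y$ that lie on an undirected edge, choose $u$ with $N^+(u)$ largest. Let $uv$ be undirected. It suffices to show that $x<v$ whenever $N^+(x)\supsetneq N^+(u)$. Such an $x$ is not in $Y$, so it lies on no undirected edge. Hence $x<v$ or $v<x$. The latter gives $N^+(v)\supsetneq N^+(u)$, contrary to the choice of $u$.
\end{proof}

\begin{lemma}\label{lem:end}
Suppose that, during or at the end of one of OBreaker's moves, $D$ is an interval order and every component of the graph of undirected edges has at most $b$ vertices. Then OBreaker wins under either set of rules.
\end{lemma}

\begin{proof}
He answers each arc of OMaker by a cut, which costs at most $b-2$ by (C1). He spends any remaining budget using Lemma~\ref{lem:fill} with $Y=\emptyset$.
\end{proof}

The same strategy wins from the start if $b\ge n$. We may therefore assume $b<n$.

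\subsection{Layered digraphs}

We fix the following parameters.
\[
\begin{array}{llll}
\text{For Theorem~\ref{thm:mon}:} & s=b/52, & L=\lceil 20s\rceil+5, & a=\lceil 9s\rceil.\\[2pt]
\text{For Theorem~\ref{thm:strict}:} & s=b/22, & L=\lceil 8s\rceil+5, & a=\lceil 3s\rceil.
\end{array}
\]
The hypotheses of the theorems give $n\le72s$ and $n\le30s$, respectively. In both cases
\begin{equation}\label{eq:par}
0<n-b\le L-5,\qquad b-2L=\Omega(n),\qquad (b-2L+a)^2-2L(L-a)=s^2+O(n).
\end{equation}
We also put $E=b(L-a)-(3L^2-a^2)/2$. This is $12.5s^2+O(n)$ in the first case and $18.5s^2+O(n)$ in the second.

In Stage~I, OBreaker places a set $Y$ of $L$ maximal vertices above an independent set $X$ of size $a$. The vertices spoiled by OMaker are collected in a set $K$.

\begin{definition}
The digraph $D$ is \emph{layered} if there is a partition $V=X\cup K\cup Y\cup Z$ with $|X|=a$ such that, for $R=K\cup Y$, we have $D=(X\times R)\cup D(R)$, and $D(R)$ is an interval order in which every vertex of $Y$ is maximal. Its \emph{capacity} is
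\[
\capa(D)=a|R|+|K||Y|+\binom{|K|}{2}.
\]
\end{definition}

The empty digraph is layered with $R=\emptyset$. Two operations keep a digraph layered. To \emph{lift} a vertex of $Z$ is to put it above $X$, at cost $a$, and add it to $R$. To \emph{fill} is to add an arc inside $R$ by Lemma~\ref{lem:fill}. Filling is possible exactly as long as $|D|<\capa(D)$.

\begin{lemma}\label{lem:reply}
Let $D$ be layered, let $j\ge1$ and $|Z|>j$, and suppose OMaker directs $(u,v)$. At cost at most $(j+1)a+|R|$, OBreaker can obtain a layered digraph in which $|K|$ has grown by $1$ and $|Y|$ by $j$. The capacity grows by at least $(j+1)a+|R|+j|K|$.
\end{lemma}

\begin{proof}
Suppose $v\in X$, so that $u\in X\cup Z$. Choose $x\in Z$, with $x=u$ if $u\in Z$. Put $x$ below $R$, let it replace $v$ in $X$, and put $v$ above the new set $X$. Then $v$ is below all of $R$, and we add it to $K$. This costs at most $|R|+a$. Now lift $j$ vertices into $Y$.

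Suppose $v\notin X$. Lift those of $u,v$ that lie in $Z$. If $u\notin X$, cut $(u,v)$ inside $R$, at cost at most $|R|$. Lift further vertices until $j+1$ have been lifted. By (C3), at most one vertex among $Y$ and the lifted vertices is no longer maximal. We may thus assign exactly one of them to $K$ and the others to $Y$.

The bound on the capacity follows from its definition.
\end{proof}

The next proposition describes the positions OBreaker aims for in Stage~I. Its last condition says that he has not wasted many edges.

\begin{proposition}\label{prop:main}
With either choice of parameters, suppose that at the end of some round $D$ is layered with
\[
|Y|=L,\qquad 3L-b\le|K|\le L-a,\qquad b|K|-|D|\le E-s^2/2.
\]
Then OBreaker wins from this position, even under the strict rules.
\end{proposition}

\subsection{OBreaker's strategy for the monotone rules}

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
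In each round of Stage~I, OBreaker applies Lemma~\ref{lem:reply} and then fills as much as he can. In round $xs$ he takes $j$ from the table below, continuing with $j=1$ until $|Y|=L$. After this round, $|K|=xs$ and $|Y|=ys+O(1)$. The last two columns hold up to errors $O(1)$ and $O(n)$.
\[
\begin{array}{c|c|c|c|c}
\text{range of }x & j & y & \text{cost at most} & b|K|-\capa(D)\\ \hline
0<x\le1 & 4 & 4x & 50s & (7x-4.5x^2)s^2\\
1<x\le3 & 3 & 3x+1 & 49s & (-9+15x-3.5x^2)s^2\\
3<x\le6 & 2 & 2x+4 & 49s & (-36+21x-2.5x^2)s^2\\
6<x\le10+O(1/s) & 1 & x+10 & 48s & (-90+24x-1.5x^2)s^2
\end{array}
\]
As $b=52s$, he can afford every round. Each of the four quadratics in $x$ is at most $8.1$.

The quantity $b|K|-|D|$ starts at $0$ and decreases in every round in which OBreaker directs $b$ edges. Any other round ends with $|D|=\capa(D)$. Thus $b|K|-|D|\le8.1s^2+O(n)\le E-s^2/2$ throughout. At the end of the stage $|K|=10s+O(1)$, while $3L-b=8s+O(1)$ and $L-a=11s+O(1)$. So Proposition~\ref{prop:main} applies.
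\end{proof}

\section{The Oriented-cycle game -- strict rules}\label{sec:strict}

Under the strict rules OBreaker must not run out of edges to fill. Each vertex lifted into $Y$ supplies $|K|$ such edges, which suffices once $K$ is large. Until then he spends the end of each move on an unfinished lift. The price is a second vertex of $K$ per round.

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Let $i_0=\lceil0.8s\rceil$. In each of the first $i_0$ rounds, OBreaker restores a layered digraph as described below, and then lifts vertices into $Y$ until his budget is exhausted. This may leave one vertex $w$ that is above part of $X$ and lies on no other arc. The digraph is still transitive. His reply to OMaker's next arc is as follows.
\begin{itemize}
\item If her arc is $(w,x)$ with $x\in X$, he replaces $x$ in $X$ by a new vertex from $Z$. He directs edges so that $X<w<x<R$ for the new set $X$, with all arcs implied by transitivity, and adds $w$ and $x$ to $K$. This costs at most $2a+2|R|+2$.
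\item Otherwise he finishes the lift of $w$, if there is one. Unless her arc is part of that lift, he then applies Lemma~\ref{lem:reply} with $j=1$. This costs at most $3a+|R|+1$.
\end{itemize}
During these rounds $a|R|\le|D|\le(b+1)i_0$, so $|R|<5.9s$. Hence each reply, including the one in round $i_0+1$, costs less than $18s$. After round $i_0$ we also have $(b+1)i_0\le a(|R|+1)+|R|^2/2$, so $|R|>3.6s$.

In round $i_0+1$ he replies in the same way and lifts vertices until his budget is less than $a$. At least one such lift is made, since $b-18s>a$. He assigns the last lifted vertex to $K$. It lies on no arc inside $R$, so there are more than $a$ edges to fill, and he completes his move by filling. He then reassigns vertices from $Y$ to $K$ so that $|K|=2i_0+3$. Now $D$ is layered and $|Y|<L$.

In each later round he applies Lemma~\ref{lem:reply} with
\[
j=\left\lfloor\frac{b-|R|}{a}\right\rfloor-1
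\]
and spends the rest of his budget on filling. Once $|Y|\ge L$, he reassigns the $O(1)$ surplus vertices to $K$, and Stage~I ends.

Suppose $|K|<4.9s$ at the start of such a round. Then $3a+|R|\le21.9s+O(1)<b$, so $j\ge2$. As $|K|\ge1.6s$, we get $j|K|>a$. Since $(j+2)a>b-|R|$, the capacity grows by more than $b-a+j|K|\ge b+1$. So he can direct exactly $b$ edges.

After round $i$ we have $|D|=(b+1)i$ and $|K|=i+i_0+O(1)$. Therefore
\[
b|K|-|D|=17.6s^2+O(n)\le E-s^2/2.
\]
Write $|K|=\kappa s$. From $|D|\le\capa(D)$ and $|Y|\le L$ we obtain $11\kappa-\kappa^2/2\le41.6+o(1)$. This fails at $\kappa=4.9$, and $|K|$ grows by $O(1)$ per round. Hence $|K|<4.9s<L-a$ throughout the stage. At its end, $|D|\ge a(L+|K|)$ gives $19\kappa\ge41.6-o(1)$, and so $|K|>2.1s>3L-b$. Proposition~\ref{prop:main} applies.
\end{proof}

\section{OBreaker's strategy -- Stage II}\label{sec:II}

We now start the proof of Proposition~\ref{prop:main}. In Stage~II, OBreaker turns $K$ into a chain below $Y$ and makes sure that $L$ vertices lie below $Y$. The set $X$ is replaced by a set $A$ that may span arcs, but retains a buffer of size $a$ in the following sense.

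\begin{definition}
An interval order on $W=A\cup R\cup Z$ (a partition) is \emph{buffered} if it is represented by subintervals of $[0,3)$ such that
\begin{itemize}
\item[(B1)] $I_v\subseteq[0,1)$ for $v\in A$, $I_v\subseteq[1,3)$ for $v\in R$, and $l_v<1$, $r_v=3$ for $v\in Z$;
\item[(B2)] every point of $[0,1)$ lies in at least $a+|Z|$ intervals.
\end{itemize}
\end{definition}

A layered digraph is buffered with $A=X$. Note that (B2) implies $|A|\ge a$, and that it is preserved when a vertex of $Z$ is deleted or moved to $R$.

\begin{lemma}\label{lem:left}
Let $D(W)$ be buffered with $Z\neq\emptyset$, and suppose OMaker directs $(u,v)$ with $u\in A\cup Z$ and $v\in W$. OBreaker can restore a buffered order in which one vertex has moved from $Z$ to $A$ and the intervals of $R$ are unchanged. This costs at most $|W|-a-|Z|$, and at most $|A|-a$ of his arcs lie inside $A\cup Z$.
\end{lemma}

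\begin{proof}
If $v\in R$, then $u\in Z$ and he sets $r_u=1$. Otherwise he cuts $(u,v)$ at a point of $(0,1)$. By (C1) and (B2), he directs at most $|A|-a$ arcs inside $A\cup Z$. If $u\in Z$, the cut moves $u$ to $A$. If not, he sets $r_w=1$ for some $w\in Z$. In every case, the only other new arcs go from the moved vertex to $R$. Since $|Z|$ drops by one, (B2) follows from (C2).
\end{proof}

During Stage~II the whole of $D$ is buffered, with $R=K\cup Y$ and with $Y$ consisting of $L$ maximal vertices. Lifting $z\in Z$ now means setting $l_z=1$, at cost at most $|A|$. Put
\[
J=|A|+|K|-a,\qquad M=|K|L+\binom{|K|}{2}-|D(R)|.
\]
Thus $M$ is the number of edges that remain to be filled.

Suppose OMaker directs $(u,v)$. If $u\in A\cup Z$, OBreaker uses Lemma~\ref{lem:left}. Otherwise $u\in R$. He then lifts $v$ if $v\in Z$, and any vertex of $Z$ if not, and cuts $(u,v)$ inside $R$. By (C3) he can keep $|Y|=L$ while $|K|$ grows by one. Either reply costs at most $|A|+|R|=a+L+J$ and increases $J$ by one.

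After the reply he makes \emph{extra lifts} into $K$ as long as $J<L-a$ and his budget is both at least $|A|$ and greater than $M$. He then fills. The stage ends as soon as $J\ge L-a$ and $M=0$, possibly in the middle of a move.

\begin{lemma}\label{lem:II}
From the position in Proposition~\ref{prop:main}, OBreaker can follow this strategy with exactly $b$ edges per round until the stage ends. At that moment $K$ is a chain below $Y$, and $L\le|A|+|K|\le L+O(1)$.
\end{lemma}

\begin{proof}
As long as $J\le L-a+O(1)$, we have $|A|+|R|\le2L+O(1)$. By \eqref{eq:par}, the reply is then affordable and $Z$ is nonempty.

If $J<L-a$ after the reply, his budget is at least $b-2L\ge L-|K|>|A|$. Suppose that $J<L-a$ still holds when the extra lifts stop. Then either his budget is at most $M$, or it is less than $|A|$. In the second case he has made an extra lift, so $M\ge L>|A|$. In both cases he can complete his move by filling. If instead $J\ge L-a$, he can fill until his move or the stage ends.

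In a complete round without extra lifts, $M$ decreases by at least $b-a-L-J$. This is clear if Lemma~\ref{lem:left} is used. Otherwise $|K|L+\binom{|K|}2$ grows by $|R|$, and at least $b-|A|$ new arcs lie inside $R$.

Let $D_0$ and $k_0$ be the digraph and the value of $|K|$ at the start of the stage. Initially $M=\capa(D_0)-|D_0|$. If $J$ reached $L-a$ with no extra lift and with the stage continuing, then
\[
M\le\capa(D_0)-|D_0|-\sum_{J=k_0}^{L-a-1}(b-a-L-J)=bk_0-|D_0|-E+O(n)<0,
\]
which is absurd. So either the stage ends with $J=L-a$, or an extra lift is made. Right after any extra lift, $M<b+|R|$. From then on $M=O(n)$, because $M$ drops by $\Omega(n)$ in each complete round without an extra lift. Hence the stage ends within $O(1)$ rounds after $J$ reaches $L-a$.
\end{proof}

\section{OBreaker's strategy -- Stage III}\label{sec:III}

OBreaker now spends his spare edges on putting vertices above all others, one after another. OMaker can interfere with this process, so he keeps a whole chain $Q$ of finished and unfinished vertices. Each vertex of $Q$ lowers the cost of applying Lemma~\ref{lem:left}. A count of arcs will show that $Q$ grows fast enough to compensate for the small buffer.

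\begin{definition}
The digraph $D$ is \emph{guarded} if there is a partition $V=A\cup K\cup B\cup Z\cup Q$ with the following properties, where $W=V\setminus Q$.
\begin{itemize}
\item[(G1)] $D(W)$ is buffered with $R=K\cup B$. The intervals of $K$ are disjoint and lie in $[1,2)$, those of $B$ lie in $[2,3)$, and $|A|+|K|\ge L$. We call $v\in W$ a \emph{top} vertex if $r_v=3$.
\item[(G2)] $Q$ is a chain and no arc goes from $Q$ to $W$. The out-neighbours in $Q$ of any $v\in W$ form a final segment of $Q$, which is all of $Q$ unless $v$ is a top vertex.
\item[(G3)] Every vertex of $Q$ except possibly the lowest, $q_1$, is above $Z$. If $q_1$ is not above all of $Z$, then it is above no top vertex of $B$.
\item[(G4)] Call $q\in Q$ \emph{dead} if it is above all of $W$, and let $\pi$ be the number of dead vertices. Every point of $[2,3)$ lies in at least $\beta=L-\min\{|Q|,\pi+1\}$ intervals of $B$.
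\end{itemize}
\end{definition}

At the end of Stage~II, $D$ is guarded with $B=Y$ and $Q=\emptyset$. The in-neighbourhoods of a guarded digraph are nested, so it is an interval order. Moreover,
\begin{equation}\label{eq:beta}
|B|\ge\beta,\qquad \beta+|Q|\ge L,\qquad \beta+\pi\ge L-1.
\end{equation}
No operation below decreases $|Q|$ or $\pi$, so $\beta$ never increases.

Stage~III ends as soon as $Z=\emptyset$ or $\beta\le0$. In the first case $A\cup K<B\cup Q$, and each of these two sets has at least $L$ vertices, hence at most $n-L$. In the second case $\pi\ge L-1$, and no dead vertex lies on an undirected edge. Either way, OBreaker wins by \eqref{eq:par} and Lemma~\ref{lem:end}. In the next two lemmas we assume that $D$ is guarded, $Z\neq\emptyset$ and $\beta>0$.

\begin{lemma}[Reply]\label{lem:base}
Suppose that $a+|Z|+|Q|>n-b$ and that OMaker directs $(u,v)$. Then OBreaker can restore a guarded digraph at cost at most $b$, with $|Z|$ dropping by at most one.
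\end{lemma}

\begin{proof}
\emph{Case 1: $u\in A\cup Z$ and $v\in W$.} He applies Lemma~\ref{lem:left} and puts the vertex that left $Z$ below $Q$. By (G3) this needs at most one further arc. The cost is at most $n-|Q|-a-|Z|+1\le b$.

\emph{Case 2: $u\in K\cup B$ and $v\in W$.} Here $v\in B\cup Z$, and $v\in Z$ if $u\in K$. He first puts all of $Z$ below $Q$, at cost at most $|Z|$. Let $w=v$ if $v\in Z$, and let $w\in Z$ be arbitrary otherwise. He sets $l_w=2$ and moves $w$ to $B$, at cost at most $|A|+|K|$. Every point of $[2,3)$ now lies in at least $\beta+1$ intervals of $B$.

If $u\in B$, he cuts $(u,v)$ inside $B$, at cost at most $|B|-\beta$ by (C1). He then puts $u$ below $Q$, at cost at most $|Q|-\pi$. Property (G4) holds by (C2). The total cost is at most $n-\beta-\pi\le n-L+1$.

\emph{Case 3: $u\in W$ and $v\in Q$.} He puts $Z\cup\{u\}$ below $Q$. This costs at most $|Z|+|Q|-\pi\le n-|B|-\pi\le n-L+1$.

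\emph{Case 4: $u\in Q$ and $v\in W$.} Then $v$ is a top vertex. Let $q$ be the highest vertex of $Q$ that was not above $v$. OBreaker inserts $v$ into $Q$ directly above $q$, putting it above $N^-[q]$ and $Z\setminus\{v\}$. The vertices of $Q$ above $q$ are already above both sets, so (G2) and (G3) are preserved.

If $v\in Z$, then $u=q=q_1$. By (G3) and (G4), at least $\beta$ top vertices of $B$ are not below $q$. So the cost is at most $|W|-\beta\le n-L$.

If $v\in B$, let $q^*$ be the highest vertex of the new chain other than the $\pi$ old dead vertices. It is $v$ or lies above $v$, and he puts it above all of the new set $W$. If $q^*\neq v$, then $q^*$ was already above $N^-[q]\cup Z$. Thus no vertex is the tail of two new arcs, and no vertex of $A\cup K$ is the tail of any. The cost is at most $n-L$ by (G1). Both $|Q|$ and $\pi$ have increased, so $\beta$ drops by at least one and (G4) survives the loss of $v$.

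Finally, $n-L+1\le b$ by \eqref{eq:par}.
\end{proof}

\begin{lemma}[Spare edges]\label{lem:spare}
OBreaker can either direct one edge from $W$ to $Q$, or move one vertex from $B$ to $Q$ at no cost, so that $D$ stays guarded.
\end{lemma}

\begin{proof}
If some vertex of $Q$ is not dead, let $q$ be the highest one. He directs an available arc from $W$ to $q$, with its tail in $Z$ if possible.

Otherwise, choose $y\in W$ with $l_y$ largest. Then $y\in B$. Extend every interval with $r_x>l_y$ to end at $3$, which does not change $D$. Now $y$ is above exactly those vertices of $W$ that are not top vertices, and it is below $Q$. Make it the lowest vertex of $Q$. Then $\beta$ drops by one, and (G1)--(G4) hold.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
OBreaker plays Stage~II as in Lemma~\ref{lem:II}. In Stage~III he replies by Lemma~\ref{lem:base} and exhausts his budget by repeated use of Lemma~\ref{lem:spare}. It remains to show that $a+|Z|+|Q|>n-b$ at the end of every round of this stage.

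At the start of the stage $|Z|=n-2L-O(1)$, so the inequality holds by \eqref{eq:par}. Its left-hand side drops by at most one per round. Suppose, for a contradiction, that it fails for the first time at the end of some round. Writing $h=a+|Z|$, we then have
\begin{equation}\label{eq:fail}
h+|Q|=n-b.
\end{equation}

Consider the quantity
\[
\Phi=|D|-|D(A\cup Z)|-|D(B)|+\tfrac12(|A|-a)^2+\tfrac12(|B|-\beta)^2.
\]
We claim that every operation of Stage~III increases $\Phi$ by at least its cost. The nonnegative numbers $|A|-a$ and $|B|-\beta$ never decrease. An arc lying in neither $D(A\cup Z)$ nor $D(B)$ never enters these sets, because $A\cup Z$ gains no vertices, and a vertex entering $B$ has no previous arcs to or from $B$. OBreaker directs arcs inside $A\cup Z$ only in Case~1. There he directs at most $|A|-a$ of them, and $|A|-a$ grows by one. He directs arcs inside $B$ only in Case~2. There he directs at most $|B|-\beta$ of them, and $|B|-\beta$ grows by at least one. The claim follows.

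The set $K$ does not change during the stage. At the start, $|A|+|K|=L+O(1)$ and
\[
\Phi=|A|(|K|+L)+|K|L+\binom{|K|}2+\tfrac12(|A|-a)^2=L^2+a|K|+\tfrac12(L-a)^2+O(n).
\]
At least $n-2L-|Z|-O(1)$ complete rounds have been played since then. Hence, at the time of \eqref{eq:fail},
\begin{equation}\label{eq:low}
\Phi\ge L^2+a|K|+\tfrac12(L-a)^2+b(n-2L-|Z|)-O(n).
\end{equation}

On the other hand, $|B|\ge\beta\ge L-|Q|\ge h$ by \eqref{eq:beta}, \eqref{eq:par} and \eqref{eq:fail}. There are no arcs between $Z$ and $K$, so
\begin{align*}
\Phi&\le\tfrac12n^2-\tfrac12(|A|+|Z|)^2-\tfrac12|B|^2-|Z||K|+\tfrac12(|A|+|Z|-h)^2+\tfrac12(|B|-h)^2\\
&=\tfrac12n^2-h(n-|Q|-|K|-h)-|Z||K|\\
&=\tfrac12n^2-a(b-|K|)-b|Z|.
\end{align*}
Together with \eqref{eq:low}, this gives
\[
L^2+\tfrac12(L-a)^2-2bL+ab\le\tfrac12n^2-bn+O(n)\le\tfrac12(L^2-b^2)+O(n),
\]
where we used $0<n-b\le L$. Rearranging yields $(b-2L+a)^2-2L(L-a)\le O(n)$, which contradicts \eqref{eq:par}.
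\end{proof}

\section{A strategy for OMaker}\label{sec:lower}

Suppose that OBreaker has a winning strategy in the monotone game with bias $b$, and that he follows it. We show that $b\ge(2-\sqrt2)n-O(n^{2/3})$. By monotonicity we may assume $b\ge n/2$, and we may clearly assume $b\le0.6n$. Put $\lambda=n-b$ and $m=n^{2/3}$.

Call $D$ \emph{reachable} if it is empty or can occur at the end of a round. A reachable digraph is transitive, since otherwise OMaker could close a cycle. If she directs $(u,v)$, transitivity must be restored in the same round. Hence, for every available arc $(u,v)$,
\begin{equation}\label{eq:closure}
\bigl|(N^-[u]\times N^+[v])\setminus D\bigr|\le b+1\le n.
\end{equation}
The lemmas below also hold with all arcs reversed.

The first lemma says that OBreaker must prepare for OMaker extending a chain upwards.

\begin{lemma}\label{lem:race}
Let $D$ be reachable, let $c\in V$, and put $U=V\setminus N^-[c]$ and $T=|U|$. Then
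\[
\sum_{y\in U}d^-(y)\ge\sum_{i=1}^T(\lambda-i-1)=\lambda T-\tfrac12T^2-O(n).
\]
\end{lemma}

\begin{proof}
We use induction on $T$, the case $T=0$ being trivial. Let $y\in U$ have the least in-degree, say $\delta$. If $c<y$, let $D'=D$. Otherwise let $D'$ result from one more round, in which OMaker directs $(c,y)$. Then $U'=V\setminus N^-_{D'}[y]$ is a subset of $U\setminus\{y\}$. Put $T'=|U'|$.

The vertex $y$ gains $n-1-T'-\delta$ in-arcs. So the vertices of $U'$ together gain at most $\delta-(\lambda-T'-2)$, and in particular $\delta\ge\lambda-T'-2$. It follows that
\begin{align*}
\sum_{x\in U}d^-(x)&\ge(T-T')\delta+\sum_{x\in U'}d^-_{D'}(x)-\delta+(\lambda-T'-2)\\
&\ge\sum_{x\in U'}d^-_{D'}(x)+(T-T')(\lambda-T'-2).
\end{align*}
Now apply the induction hypothesis to $D'$ and $y$.
\end{proof}

For a nonempty chain $C$ with vertices $c_1<\dots<c_k$, let $\gamma(C)=\max\{d^-(c_k),d^+(c_1)\}$. The \emph{value} of $C$ is $k+\gamma(C)m/n$.

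\begin{lemma}\label{lem:deg}
Let $D$ be reachable, and let $g$ be the maximum of all its in- and out-degrees.
\begin{itemize}
\item[(i)] At most $g+4m$ vertices have in-degree at least $m$.
\item[(ii)] Every chain $C$ of maximum value satisfies $\gamma(C)\ge g-m$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $c$ have maximum out-degree. By transitivity it has no in-neighbour. Let $H$ be the set of vertices outside $N^+[c]$ with in-degree at least $m$. Call $x$ \emph{good} if $|N^+[c]\setminus N^+(x)|\le2n/m$. For $y\in H$ the arc $(y,c)$ is available, so by \eqref{eq:closure} $y$ has at least $m/2$ good in-neighbours. By the choice of $c$, a good vertex has at most $2n/m$ out-neighbours outside $N^+[c]$. Thus $|H|m/2\le2n^2/m$, that is, $|H|\le4m$.

(ii) Otherwise, by symmetry, some vertex $u$ has $d^-(u)>\gamma(C)+m$. Let $c_1,\dots,c_i$ be the vertices of $C$ below $u$. If $i<k$, then $(u,c_{i+1})$ is available, since $d^-(c_{i+1})<d^-(u)$. Each of $c_{i+1},\dots,c_k$ misses more than $m$ in-neighbours of $u$, so $k-i\le n/m$ by \eqref{eq:closure}. As $m^2/n=n/m$, the chain $c_1,\dots,c_i,u$ has larger value than $C$, a contradiction.
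\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each round OMaker chooses a chain $C$ of maximum value. We describe her move when $\gamma(C)=d^-(c_k)$; otherwise all arcs are reversed. If some $f\notin N^-[c_k]$ has $d^-(f)<m$, she directs $(c_k,f)$. This arc is available by the maximality of $C$. If there is no such $f$, she stops.

Each round increases the maximum value by at least one, so she stops after some number $r\ge1$ of rounds. Let $C$, $k$ and $g$ refer to this final position. Then $k\ge r-m$.

We first bound $g$. Let $g'$ be the maximum of all in- and out-degrees before round $r$, and say that OMaker directed an arc into $f$ in that round. By Lemma~\ref{lem:deg}(ii), $f$ gained at least $g'-2m$ in-arcs. So at most $b+1-g'+2m$ new arcs have a head other than $f$. Since $f$ had in-degree less than $m$ before the round, all in- and out-degrees are now at most $b+2m+2$.

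By symmetry, assume that $\gamma(C)=d^-(c_k)$ in the final position. Let $U=V\setminus N^-[c_k]$ and $T=|U|=n-1-\gamma(C)$. The bound on $g$ gives $T\ge\lambda-O(m)$. All vertices of $U$, and all but $m+1$ vertices of $C$, have in-degree at least $m$. So Lemma~\ref{lem:deg} gives $T+k-m-1\le\gamma(C)+5m$, and hence $2T+r\le n+O(m)$. With $T=\lambda+x$ and $\tau=n-2\lambda$, these two bounds read
\begin{equation}\label{eq:x}
x\ge-O(m),\qquad r\le\tau-2x+O(m).
\end{equation}

The digraph has at most $(b+1)r$ arcs. Counting the arcs inside $C$, and those with head in $U$ by Lemma~\ref{lem:race}, we obtain
\[
br-\tfrac12r^2\ge\lambda T-\tfrac12T^2-O(nm)=\tfrac12\lambda^2-\tfrac12x^2-O(nm).
\]
As a function of $r$, the left-hand side has derivative at least $\lambda$ on $[0,\tau]$ and equals $n\tau/2$ at $r=\tau$. By \eqref{eq:x} it is therefore at most $n\tau/2-2\lambda x+O(nm)$. Also $-O(m)\le x\le\tau/2+O(m)\le\lambda$, so $x^2/2\le2\lambda x+O(nm)$. We conclude that $n(n-2\lambda)\ge\lambda^2-O(nm)$. Thus $\lambda\le(\sqrt2-1)n+O(m)$, as required.
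\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

For large $n$, our results give
\[
0.585n<t(n,\cC)<0.723n\qquad\text{and}\qquad 0.585n<t^+(n,\cC)<0.734n.
\]
The upper bound $13n/18$ exceeds the value $n/\sqrt2$ in the conjecture of Clemens and Liebenau by less than $0.016n$. We have been able neither to close this gap nor to prove their conjecture.

The calculation in Section~\ref{sec:III} indicates where our strategy loses. If $L\approx n-b$ and no edge is wasted before Stage~III, then $\Phi\approx b(L-a)$ at the start of that stage, and the condition for OBreaker's win becomes $b^2>n^2/2+a|K|$. The last term counts arcs from the buffer to $K$. OBreaker pays for these in order to place $L$ vertices below $B$, which he needs in Case~4 of Lemma~\ref{lem:base}. Avoiding this cost would bring the condition down only to $b>n/\sqrt2$, so disproving the conjecture along these lines would require a further saving.

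\begin{problem}
Do $t(n,\cC)/n$ and $t^+(n,\cC)/n$ converge? If so, are the limits equal, and are they at least $1/\sqrt2$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{BKS}
I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov,
Biased orientation games,
\emph{Discrete Math.} 312 (2012), 1732--1742.

\bibitem{BS}
B.~Bollob\'as and T.~Szab\'o,
The oriented cycle game,
\emph{Discrete Math.} 186 (1998), 55--67.

\bibitem{CL}
D.~Clemens and A.~Liebenau,
A non-trivial upper bound on the threshold bias of the Oriented-cycle game,
\emph{J. Combin. Theory Ser. B} 122 (2017), 21--54; arXiv:1404.4529.

\bibitem{F}
P.~C.~Fishburn,
Intransitive indifference with unequal indifference intervals,
\emph{J. Math. Psych.} 7 (1970), 144--149.

\bibitem{LSY}
A.~Liebenau, A.~Saffidine and J.~Yang,
An improved upper bound on the threshold bias of the Oriented-cycle game,
arXiv:2503.16770.

\end{thebibliography}

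\end{document}
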